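\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Pf}{\operatorname{Pf}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Number variance of the real Ginibre ensemble]{A short proof of the number variance asymptotics of the real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Byun, Ebke and Schehr determined how the variances and the covariance of the numbers of real and complex eigenvalues in a centred disc of radius $R$ grow in the infinite real Ginibre ensemble. We give a short proof of their theorem. A screening sum rule, verified by integration by parts, reduces each quantity to an explicit multiple of $R$ and integrals over pairs of points separated by the circle. One estimate then compares these integrals with a Gaussian one. The argument also improves all error terms from $o(R)$ to $O(1)$.
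\end{abstract}

\maketitle

\section{Introduction}

A basic measure of the rigidity of a point process is the variance of the number of points in a large region. For a Poisson process it is proportional to the volume. For hyperuniform systems it grows more slowly \cite{TS}, and in Coulomb systems it is typically proportional to the surface. Martin and Yalcin \cite{MY} traced this surface law back to perfect screening: each charge is surrounded by a cloud of exactly opposite charge, so only charges near the boundary contribute to the fluctuations. See also \cite{Leb}.

The three Ginibre ensembles \cite{Gin} are solvable examples of such systems. In the infinite complex ensemble (GinUE), which also describes fermions in a rotating trap, the number variance of a disc of radius $R$ is asymptotic to $R/\sqrt\pi$ \cite{Shi,LMS}. The real ensemble (GinOE) is harder, because it lacks rotational symmetry and has two species of eigenvalues. The variance of the number of real eigenvalues was found by Forrester and Nagao \cite{FN}. For domains away from the real axis, Goel, Lopatto and Xie \cite{GLX} obtained the variance by comparison with the Gaussian kernel of the GinUE.

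A centred disc contains both species. Their full covariance matrix in the origin limit, as $R\to\infty$, is the main theorem on the GinOE of Akemann, Byun, Ebke and Schehr \cite[Theorem~2.6]{ABES}. Their proof integrates the two-point functions over the disc. For the complex eigenvalues this leads to eight double integrals, which are analysed separately. One of them has to be expanded to second order, since its leading term of order $R^2$ cancels against the mean. More recently, Byun and Lee \cite{BL} obtained all joint cumulants for matrices of even size $N\to\infty$ and radii of order $\sqrt N$, thereby proving \cite[Conjecture~2.10]{ABES}. They use a finite-$N$ determinantal formula and uniform expansions of incomplete gamma functions. For hyperuniformity of general i.i.d.\ matrices we refer to \cite{CEK}.

In this note we prove \cite[Theorem~2.6]{ABES} by applying screening before any asymptotics. No term of order $R^2$ then appears, and only one Gaussian integral over the disc has to be evaluated. The principle is that of \cite{MY}, and the resulting form of the variance is used in \cite{ABES} for the complex and symplectic ensembles. The sum rules for the GinOE are also known, see \cite{FM} and \cite[Proposition~3.4]{BF}, but we prove them directly. The picture that emerges, in which the contribution of the real axis cancels in the total count and conjugation doubles the GinUE variance, is described heuristically in \cite[Remark~2]{BL}. Our contribution is to make it a proof, with a bounded error. The only external input is the limiting Pfaffian kernel of the GinOE.

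Section~\ref{sec:main} fixes the notation and states the theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:conc} contains open questions. In Appendix~\ref{App:A} we read off the two-point functions from the kernel.

\section{Main results}\label{sec:main}

\subsection{The infinite GinOE in the origin scaling limit}

Take an $N\times N$ matrix with independent real standard Gaussian entries. Its spectrum is determined by the eigenvalues in $X:=\R\cup\C_+$, where $\C_+$ is the open upper half plane. We consider their correlation functions with respect to $dx$ on $\R$ and $dA(z)=d^2z/\pi$ on $\C_+$. The limits of these functions as $N\to\infty$ define the infinite GinOE \cite{FN,Som,BS}. Let $\rho$ and $\rho_2$ be the limiting one- and two-point functions, and put
\[
T(z,w):=\rho(z)\rho(w)-\rho_2(z,w)=T(w,z).
\]
Throughout we write
\[
z=x+iy,\qquad w=u+iv,\qquad t=x-u,\qquad \delta=|z-w|,
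\]
and, for $y\ge0$,
\begin{equation}\label{Ep}
E(y):=\erfc(\sqrt2\,y)=\sqrt{\frac8\pi}\int_y^\infty e^{-2a^2}\,da,
\qquad p(y):=\sqrt{2\pi}\,y\,e^{2y^2}E(y).
\end{equation}
Then $\rho=1/\sqrt{2\pi}$ on $\R$ and $\rho(z)=p(y)$ on $\C_+$. For $x,u\in\R$ and $z,w\in\C_+$ we have, by Appendix~\ref{App:A},
\begin{align}
T(x,u)&=\frac{e^{-t^2}}{2\pi}-\frac{|t|\,e^{-t^2/2}}{2\sqrt{2\pi}}\,E\Big(\frac{|t|}2\Big)
=\frac{1-p(\delta/2)}{2\pi}\,e^{-\delta^2},\label{TRR}\\
T(x,w)&=v\,E(v)\,e^{v^2-t^2}=\frac{p(v)}{\sqrt{2\pi}}\,e^{-\delta^2},\label{TRC}\\
T(z,w)&=\frac\pi2E(y)E(v)\,e^{-t^2}\Big[\big(t^2+(y+v)^2\big)e^{(y+v)^2}-\big(t^2+(y-v)^2\big)e^{(y-v)^2}\Big]\label{TCC}\\
&=p(y)p(v)\Big[1+\delta^2\,\frac{1-e^{-4yv}}{4yv}\Big]e^{-\delta^2}.\label{TCC2}
\end{align}
For $y>0$, the substitution $a=y+s/(4y)$ in \eqref{Ep} gives $p(y)=\int_0^\infty e^{-s-s^2/(8y^2)}\,ds$. Hence
\begin{equation}\label{pbounds}
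0\le p(y)\le\min\{1,\sqrt{2\pi}\,y\},\qquad 1-p(y)\le\frac1{4y^2}.
\end{equation}
In particular $T\ge0$, so its integrals may be taken in any order.

\subsection{Number variance in a centred disc}

A point of $\C_+$ stands for two conjugate eigenvalues. We therefore introduce the charge $q=1$ on $\R$ and $q=2$ on $\C_+$, and the measure $\nu$ on $\C$ that equals $dx$ on $\R$ and $2\,dA$ on $\C\setminus\R$. For Borel sets $U,V\subset X$ we write
\[
T[U,V]:=\int_U\int_V T(z,w)\,d\nu(w)\,d\nu(z).
\]
Let $\NN(U)$ be the total charge of the points in $U$. By the definition of the correlation functions, for bounded $U$ and $V$,
\begin{equation}\label{cov}
\Cov\big(\NN(U),\NN(V)\big)=\int_{U\cap V}q\rho\,d\nu-T[U,V].
\end{equation}
The disc $D_R=\{|z|<R\}$ divides $X$ into the four sets
\[
I=(-R,R),\qquad I'=\R\setminus I,\qquad H=\C_+\cap D_R,\qquad H'=\C_+\setminus H .
\]
The numbers of real, complex (non-real) and all eigenvalues in $D_R$ are, respectively,
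\[
\NN^{(1)}_\R(D_R)=\NN(I),\qquad \NN^{(1)}_\C(D_R)=\NN(H),\qquad \NN^{(1)}(D_R)=\NN(I)+\NN(H).
\]
Their variances and covariance \eqref{cov} are the quantities studied in \cite[Section~4.3]{ABES}.

\begin{thm}[\textbf{Number variance of the infinite GinOE at large radius}]\label{Thm}
As $R\to\infty$,
\begin{align}
\Var\NN^{(1)}_\R(D_R)&=\frac{2\sqrt2-2}{\sqrt\pi}\,R+O(1),\label{mainR}\\
\Var\NN^{(1)}_\C(D_R)&=\frac{2\sqrt2}{\sqrt\pi}\,R+O(1),\label{mainC}\\
\Cov\Big(\NN^{(1)}_\C(D_R),\NN^{(1)}_\R(D_R)\Big)&=-\frac{2\sqrt2-2}{\sqrt\pi}\,R+O(1).\label{mainCov}
\end{align}
Consequently,
\begin{equation}\label{mainT}
\Var\NN^{(1)}(D_R)=\frac2{\sqrt\pi}\,R+O(1).
\end{equation}
\end{thm}

\begin{rem}
With $o(R)$ in place of $O(1)$, this is \cite[Theorem~2.6]{ABES}. The error cannot be reduced to $o(1)$ throughout: by the closed formula in \cite[Proposition~4.3(i)]{ABES}, which we do not use, the remainder in \eqref{mainR} tends to $1/\pi-1/4$.
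\end{rem}

\section{Number variance of the infinite GinOE}\label{sec:proof}

\subsection{Screening of real and complex eigenvalues}

\begin{prop}[\textbf{Sum rules}]\label{Prop_sum}
For every $z\in X$,
\begin{equation}\label{sum}
\int_XT(z,w)\,d\nu(w)=q(z)\rho(z).
\end{equation}
For a real point $x$, the part of this integral due to the complex eigenvalues is
\begin{equation}\label{sigma}
\int_{\C_+}T(x,w)\,d\nu(w)=\sigma:=\frac{\sqrt2-1}{\sqrt\pi}.
\end{equation}
\end{prop}

\begin{proof}
Let $\varphi$ be smooth and even, with $\varphi(v),\varphi'(v)=O(e^{3v^2/2})$. Since $E(0)=1$, and $E(v)\le e^{-2v^2}$ by \eqref{pbounds}, integration by parts gives
\begin{equation}\label{ibp}
\int_0^\infty E(v)\varphi'(v)\,dv=\sqrt{\frac2\pi}\int_\R\varphi(v)e^{-2v^2}\,dv-\varphi(0).
\end{equation}
We use this identity three times. For a real point $x$, integrating \eqref{TRC} over $u$ gives
\[
\int_{\C_+}T(x,w)\,d\nu(w)=\frac1{\sqrt\pi}\int_0^\infty E(v)\,(e^{v^2})'\,dv=\frac{\sqrt2-1}{\sqrt\pi}.
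\]
Substituting $|t|=2v$ in the second term of \eqref{TRR} gives
\[
\int_\R T(x,u)\,du=\frac1{2\sqrt\pi}+\frac1{\sqrt{2\pi}}\int_0^\infty E(v)\,(e^{-2v^2})'\,dv=\frac1{\sqrt\pi}-\frac1{\sqrt{2\pi}}.
\]
These two values add up to $1/\sqrt{2\pi}$. This proves \eqref{sigma}, and \eqref{sum} on $\R$.

Now let $z\in\C_+$ and put $h(c)=ce^{c^2}$, a primitive that also appears in the proof of \cite[Lemma~4.5]{ABES}. We have $\int_\R(t^2+c^2)e^{c^2-t^2}\,dt=\frac{\sqrt\pi}2h'(c)$. So, with $\varphi(v)=\frac12\big(h(y+v)+h(y-v)\big)$, formulas \eqref{TRC} and \eqref{TCC} yield
\[
\int_\R T(z,u)\,du=\sqrt\pi\,E(y)\,\varphi(0),\qquad
\int_{\C_+}T(z,w)\,d\nu(w)=\sqrt\pi\,E(y)\int_0^\infty E(v)\varphi'(v)\,dv .
\]
By \eqref{ibp}, the sum of these two integrals is
\[
\sqrt2\,E(y)\int_\R h(y+v)e^{-2v^2}\,dv=\sqrt2\,E(y)\,e^{2y^2}\int_\R(y+v)e^{-(v-y)^2}\,dv=2p(y).\qedhere
\]
\end{proof}

\subsection{Pairs of points separated by the circle}

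\begin{lem}\label{Lem_bdry}
As $R\to\infty$, the integrals $T[I,I']$, $T[I,H']$ and $T[H,I']$ remain bounded, and
\[
T[H,H']=\frac{2}{\sqrt\pi}\,R+O(1).
\]
\end{lem}

\begin{proof}
Below, $C$ denotes absolute constants. All errors will be controlled by the function $F(z,w):=e^{-\delta^2/2}/(1+y^2)$, which satisfies
\begin{equation}\label{F}
\int_{D_R}\int_{\C\setminus D_R}F(z,w)\,d\nu(w)\,d\nu(z)\le C\qquad\text{for all }R>0.
\end{equation}
Indeed, here $\delta\ge R-|z|>0$, so $e^{-\delta^2/2}\le e^{-(R-|z|)^2/4}e^{-\delta^2/4}$. The $w$-integral of $e^{-\delta^2/4}$ is at most $8+2\sqrt\pi$. In polar coordinates, the remaining $z$-integral is
\[
\int_0^Re^{-(R-r)^2/4}\Big(2+\frac2\pi\int_0^{2\pi}\frac{r\,d\theta}{1+r^2\sin^2\theta}\Big)dr
=\int_0^Re^{-(R-r)^2/4}\Big(2+\frac{4r}{\sqrt{1+r^2}}\Big)dr\le6\sqrt\pi,
\]
where the summand $2$ comes from the real axis. This proves \eqref{F}.

\smallskip
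\emph{Pairs containing a real point.} Since $1+\delta^2\le2e^{\delta^2/2}$, we have
\begin{equation}\label{near}
e^{-\delta^2}\le2F(z,w)\qquad\text{whenever }0\le y\le\delta .
\end{equation}
If $z,w\in X$ and one of them is real, then $0\le y\le\delta$, and $T(z,w)\le e^{-\delta^2}$ by \eqref{TRR}, \eqref{TRC} and \eqref{pbounds}. So the first three integrals are bounded by \eqref{F}.

\smallskip
\emph{Pairs of complex points.} Let $z,w\in\C_+$. By \eqref{pbounds} we have $1-p(y)\le C/(1+y)^2$ and $p(y)/y\le C/(1+y)$, and likewise for $v$. Moreover $1/(1+v)\le(1+\delta)/(1+y)$, because $y\le v+\delta$. Hence \eqref{TCC2} gives
\[
\big|T(z,w)-e^{-\delta^2}\big|\le\Big(1-p(y)+1-p(v)+\delta^2\,\frac{p(y)p(v)}{4yv}\Big)e^{-\delta^2}
\le C\,\frac{(1+\delta)^3}{(1+y)^2}\,e^{-\delta^2}\le CF(z,w).
\]
By \eqref{F}, we may thus replace $T$ by $e^{-\delta^2}$ in $T[H,H']=4\int_H\int_{H'}T\,dA\,dA$ at the cost of $O(1)$. At the same cost we may then enlarge $H'$ to $\C\setminus D_R$, since the added points have $v\le0$ and \eqref{near} applies to them. By symmetry under complex conjugation, we obtain
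\begin{equation}\label{GinUE}
T[H,H']=2G(R)+O(1),\qquad G(R):=\int_{D_R}\int_{\C\setminus D_R}e^{-|z-w|^2}\,dA(w)\,dA(z).
\end{equation}

\smallskip
\emph{The Gaussian integral.} The function $G$ is the number variance of the infinite GinUE, and the following computation is classical, cf.\ \cite{MY,TS}. Fix $\zeta=w-z$. Cutting $D_R$ into chords parallel to $\zeta$ shows that the set $\{z\in D_R: z+\zeta\notin D_R\}$ has Lebesgue measure
\[
\int_{-R}^R\min\Big\{|\zeta|,\,2\sqrt{R^2-s^2}\Big\}\,ds=2R|\zeta|+O\Big(\frac{|\zeta|^3}R\Big).
\]
The error is uniform in $\zeta$, because the minimum equals $|\zeta|$ unless $R-|s|<|\zeta|^2/(4R)$. Therefore
\[
G(R)=\frac{2R}\pi\int_\C|\zeta|\,e^{-|\zeta|^2}\,dA(\zeta)+O\Big(\frac1R\Big)=\frac R{\sqrt\pi}+O\Big(\frac1R\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
By \eqref{cov} and \eqref{sum}, every bounded Borel set $U\subset X$ satisfies
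\begin{equation}\label{inout}
\Var\NN(U)=T[U,X]-T[U,U]=T[U,X\setminus U].
\end{equation}
By \eqref{sigma}, $T[I,\C_+]=2\sigma R$. Lemma~\ref{Lem_bdry} now gives, in turn,
\begin{align*}
\Var\NN(I)&=T[I,\C_+]+T[I,I']=2\sigma R+O(1),\\
-\Cov\big(\NN(H),\NN(I)\big)&=T[H,I]=T[I,\C_+]-T[I,H']=2\sigma R+O(1),\\
\Var\NN(H)&=T[H,I]+T[H,I']+T[H,H']=2\sigma R+\frac{2R}{\sqrt\pi}+O(1).
\end{align*}
As $2\sigma=(2\sqrt2-2)/\sqrt\pi$, these are \eqref{mainR}, \eqref{mainCov} and \eqref{mainC}. Adding the two variances and twice the covariance yields \eqref{mainT}.
\end{proof}

\section{Conclusions and open questions}\label{sec:conc}

The constants in Theorem~\ref{Thm} have two sources. Along the diameter, real and complex eigenvalues screen each other, which contributes $\sigma$ per unit length to each variance and $-\sigma$ to the covariance. By \eqref{inout}, this effect drops out of the total variance exactly, for every $R$. Along the circle, the complex eigenvalues contribute twice the GinUE variance up to a bounded error, by \eqref{GinUE}.

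The circular shape enters only through Lemma~\ref{Lem_bdry}, and one may ask for which other conjugation-symmetric domains the error stays bounded. We have not treated the finite-$N$ regimes or the higher cumulants of \cite{BL}, where the contribution of the real axis is found to cancel at every order. It would be interesting to know whether the sum rules for higher correlation functions give an equally short proof of that cancellation.

\appendix

\section{Integrable structure of the GinOE: two-point functions}\label{App:A}

We state the limiting kernel of Borodin and Sinclair \cite{BS}, see also \cite{FN,Som}, in the normalisation recalled in \cite[Appendix~A]{ABES}. Put $g(s)=e^{-s^2/2}$ and $k(s)=se^{-s^2/2}$. For $x,u\in\R$ and $z,w\in\C_+$, let
\begin{align*}
K(x,u)&=\frac1{\sqrt{2\pi}}\begin{pmatrix}-k(t)&g(t)\\-g(t)&\sqrt{\pi/2}\,\sgn(t)\,E(|t|/2)\end{pmatrix},\\
K(x,w)&=\sqrt{\frac{E(v)}2}\begin{pmatrix}k(w-x)&i\,k(\bar w-x)\\-g(w-x)&-i\,g(\bar w-x)\end{pmatrix},\\
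K(z,w)&=i\sqrt{\frac{\pi E(y)E(v)}2}\begin{pmatrix}k(\bar z-\bar w)&k(\bar z-w)\\k(z-\bar w)&k(z-w)\end{pmatrix},
\end{align*}
and $K(w,x)=-K(x,w)^{\mathsf T}$. The $n$-point function of the infinite GinOE at $z_1,\dots,z_n\in X$ is $\Pf[K(z_j,z_l)]_{j,l=1}^n$.

For $n=1$ this says that $\rho(z)$ is the upper right entry of $K(z,z)$, which is $1/\sqrt{2\pi}$ on $\R$ and $p(y)$ on $\C_+$. For $n=2$, the expansion $\Pf[a_{jl}]=a_{12}a_{34}-(a_{13}a_{24}-a_{14}a_{23})$ shows that
\[
T(z,w)=\det K(z,w),\qquad z,w\in X.
\]
The determinant of $K(x,u)$ is the first expression in \eqref{TRR}. The other two determinants are
\[
\det K(x,w)=v\,E(v)\,|g(w-x)|^2,\qquad
\det K(z,w)=\frac\pi2E(y)E(v)\Big(|k(z-\bar w)|^2-|k(z-w)|^2\Big).
\]
Since $|g(a+ib)|^2=e^{b^2-a^2}$, these give the first expression in \eqref{TRC} and formula \eqref{TCC}. The expressions in terms of $p$ follow from the definition \eqref{Ep}. For \eqref{TCC2} one also uses $(y\pm v)^2-2y^2-2v^2=-(y\mp v)^2$ and $t^2+(y+v)^2=\delta^2+4yv$.

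\end{document}
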